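\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\inst}{\mathcal{I}}
\newcommand{\sets}{\mathcal{S}}
\newcommand{\dist}{\mathcal{D}}
\allowdisplaybreaks

\title{Near-Optimal Policies in Polynomial Time for Serving\\ Stochastically Arriving and Departing Customers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how a server should prioritize impatient customers so as to maximize its expected total reward. When all $n$ customers are present from the start and have geometric patience, \citet{Segev22} obtained a $(1-\eps)$-approximate adaptive policy in $n^{O_\eps(\log^2 n)}$ time, and asked about polynomial running time, customer arrivals, and stage capacities.

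We settle these three questions together. We give an efficient polynomial-time approximation scheme for independent customers, each with an arbitrary joint distribution of arrival time, reward, and departure time. Rewards may decay during the wait, and capacities may vary between stages. Neither of the two assumptions on the customers can be dropped. If departures may be correlated within disjoint pairs, or if rewards may rise during the wait, then the optimum is NP-hard to approximate within some constant factor, even without arrivals.
\end{abstract}

\tableofcontents

\section{Introduction}

A server facing impatient customers has to weigh what each of them is worth against how soon they may leave. \citet{Cygan13} isolated this tradeoff in a simple model. There are $n$ waiting customers, one of whom is served in each stage. Serving customer $i$ yields a reward $r_i$, and an unserved customer $i$ leaves between consecutive stages with probability $p_i$. The natural dynamic program has exponentially many states, and the best approximation scheme in the literature, due to \citet{Segev22}, runs in quasi-polynomial time.

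Both papers raise the question of customers who arrive over time. Arrivals add two difficulties. Urgent customers keep appearing, and they compete with patient ones who may have arrived much earlier. Moreover, when arrival times are random, seeing who has arrived tells the server who is still to come, and this links distant parts of the horizon. We show that near-optimal policies can nevertheless be run in polynomial time, with no restriction on the arrival or patience distributions.

Section~\ref{sec:model} defines the model, and Section~\ref{sec:known} reviews what is known about it. Section~\ref{sec:contrib} states our results, and Section~\ref{sec:related} discusses related work.

\subsection{Model description}\label{sec:model}

\paragraph{Input parameters.} There are $T$ stages, with integer capacities $k_1,\ldots,k_T\ge1$, and $n$ customers. Customer $i$ draws a \emph{profile} $\theta_i$ from a finite set $\Theta_i$, where $\Pr[\theta_i=\theta]=q_\theta>0$. The sets $\Theta_i$ are disjoint. A profile $\theta$ consists of:
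\begin{itemize}
\item an arrival stage $a_\theta\in[T]$;
\item rewards $r_\theta(a_\theta)\ge r_\theta(a_\theta+1)\ge\cdots\ge r_\theta(T)\ge0$;
\item survival probabilities $1=s_\theta(a_\theta)\ge s_\theta(a_\theta+1)\ge\cdots\ge s_\theta(T)\ge0$.
\end{itemize}
The departure time $D_i\le T$ satisfies $\Pr[D_i\ge t\mid\theta_i=\theta]=s_\theta(t)$. The pairs $(\theta_i,D_i)$ are independent across customers. All these quantities are listed explicitly, and $|\inst|$ denotes the input size.

\paragraph{System dynamics.} Customer $i$ is \emph{present} at stage $t$ if $a_{\theta_i}\le t\le D_i$. At stage $t$, a policy knows the identities and profiles of the customers who have arrived so far, and it sees which of them are present. It then serves at most $k_t$ present customers that it has not served before, and collects $r_{\theta_i}(t)$ from each such customer $i$. We let the policy see the departure times of served customers as they occur. This adds no power, since the policy could sample these times itself, and it makes the observed history independent of the actions taken.

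\paragraph{Objective.} Let $\opt$ be the largest expected total reward of any policy. The running time of a policy includes its preprocessing and all of its decisions. We charge unit time for an arithmetic operation and for a draw from an explicit finite distribution.

\paragraph{Special cases.} The model of \citet{Cygan13} has $T=n$, unit capacities, and one profile per customer, with $a_\theta=1$, $r_\theta(t)=r_i$ and $s_\theta(t)=(1-p_i)^{t-1}$. Idling does not help there, since one can serve a customer early and later pretend to serve that customer again. In general, a profile with zero rewards models a customer who does not show up. Survival probabilities in $\{0,1\}$ model deadlines that are revealed upon arrival, which gives the Bayesian version of packet scheduling with deadlines.

\subsection{Known results and open questions}\label{sec:known}

\paragraph{Without arrivals.} \citet{Cygan13} gave a polynomial-time $0.709$-approximation for their model, and showed that their linear relaxation has a constant gap. \citet{Segev22} gave a deterministic $(1-\eps)$-approximation in $n^{O_\eps(\log^2n)}$ time. His algorithm rounds the customers into $O_\eps(\log^2 n)$ classes and keeps count of each class. This relies on each patience distribution being described by a single parameter. For general patience distributions, and also for random service times, \citet{Xu24} give constant-factor approximations.

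\paragraph{With arrivals.} Constant factors follow from competitive analysis, through vertex-weighted online matching \citep{Aggarwal11} and packet scheduling \citep{Jez11,Vesely19}. We know of no published approximation scheme for the finite-horizon problem with arrivals, even in quasi-polynomial time.

\paragraph{Research questions.} \citet[Sec.~4]{Segev22} asks whether polynomial running time is possible, whether arrivals can be handled, and whether one can beat $1-1/e$ under stage capacities. We address all three, and also ask which assumptions an approximation scheme needs.

\subsection{Contributions and techniques}\label{sec:contrib}

Our main result is an efficient polynomial-time approximation scheme for the entire model of Section~\ref{sec:model}.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, there is a randomized policy with expected reward at least $(1-\eps)\cdot\opt$ and running time $f(\eps)\cdot|\inst|^{O(1)}$, where $f(\eps)=2^{2^{2^{O(1/\eps)}}}$. If the arrival stage of each customer is known in advance, one may take $f(\eps)=2^{(1/\eps)^{O(1/\eps)}}$.
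\end{theorem}

The exponent of $|\inst|$ is an absolute constant. The time bound always holds, and the expectation includes the policy's own random choices. The second bound applies in particular to the setting of \citet{Segev22}, although our algorithm, unlike his, is randomized.

Our model assumes that customers are independent and that waiting never raises a reward. Both assumptions are needed.

\begin{theorem}\label{thm:hard}
There is a constant $\eps_0>0$ such that, in each of the variants below, estimating $\opt$ within factor $1-\eps_0$ is NP-hard, and no polynomial-time policy is $(1-\eps_0)$-approximate unless $\mathrm{NP}\subseteq\mathrm{BPP}$.
\begin{enumerate}
\item Rewards are constant in time. The customers are split into independent groups of size at most two, within which departure times may be correlated.
\item The customers are independent, but the functions $r_\theta$ need not be monotone.
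\end{enumerate}
This holds even with unit capacities, one profile per customer, and all arrivals at stage $1$.
\end{theorem}

\paragraph{Main technical ideas.} We cut the horizon into \emph{blocks} of constant length, and group the blocks into much longer \emph{windows}. A customer is either served in the block of arrival or given an \emph{appointment} in a later window. Prices on the windows decouple the blocks, and each block is then a problem with a constant horizon. Three issues have to be resolved.
\begin{enumerate}
\item \emph{Appointments must not lose reward.} We move the services of long-waiting customers slightly earlier, which is harmless for every patience distribution. The cost is bounded directly in terms of the prices.
\item \emph{Blocks must be nearly independent.} An optimal rule for a block may depend on the arrival status of every customer, so a single customer could sway all blocks. We show that a block can ignore every customer who is unlikely to arrive in it, even though such customers may supply all of its reward. After this restriction, variances add up across blocks to within a constant factor.
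\item \emph{Overloaded windows must not drop valuable customers.} We draw appointments independently across customers, so that at every reward level their number has variance at most a constant times its mean.
\end{enumerate}

\subsection{Related work}\label{sec:related}

\paragraph{Hybrid relaxations.} \citet{Anari19} combined exact dynamic programs for small subproblems with constraints that hold only in expectation for large ones. \citet{Amani25} use this principle for stationary matching with a constant number of queues. They separate short queues from long ones, give priority to the short ones, and buffer the remaining matches. Our split between blocks and appointments follows the same principle, but the number of customer types is unbounded and nothing is stationary.

\paragraph{Hardness of matching.} \citet{Papa21} proved that the optimal online policy for stochastic bipartite matching is PSPACE-hard to approximate within some constant. The second part of Theorem~\ref{thm:hard} is in the spirit of their result. \citet{Yan26} reduce vertex cover to stationary matching with abandonment on general bipartite compatibility graphs. We also reduce from vertex cover, but in the first part of Theorem~\ref{thm:hard} every stage can serve every present customer, at a fixed reward.

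\paragraph{Tools.} We use random shifting \citep{Hochbaum85}, which also appears in \citet{Segev22}, sparse sampling \citep{Kearns02}, and virtual-queue price updates \citep{Neely10}. Our bound on the value of information uses the value-function penalties of \citet{Brown10}, and it applies the inequality of \citet{Finner92} in the manner of read-$k$ tail bounds \citep{Gavinsky15}. Lemma~\ref{lem:var} is an analogue of the variance drop lemma of \citet{Madiman07}, for a setting in which one variable may enter unboundedly many terms.

\section{Technical Overview}\label{sec:overview}

This section describes the policy and derives Theorem~\ref{thm:main} from four statements. Theorems~\ref{thm:block} and~\ref{thm:round} are proved in Sections~\ref{sec:block} and~\ref{sec:round}, and Lemmas~\ref{lem:dual} and~\ref{lem:prices} in the appendix. We assume that $\Lambda=1/\eps$ is an integer with $\Lambda\ge32$, and prove a guarantee of $1-11\eps$.

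\subsection{Preliminary step: Blocks and windows}\label{sec:prelim}

\paragraph{Unit capacities.} Replace stage $t$ by $\min\{k_t,n\}$ consecutive stages of capacity one, all with the rewards of stage $t$. Arrivals occur at the first of them and departures after the last. Nothing is revealed in between, so the two instances are equivalent. From now on, $k_t=1$.

\paragraph{Choosing the scale.} Draw $j$ uniformly from $\{0,\ldots,\Lambda-1\}$. Set $L=L_j$ and $\delta=L^{-10}$, and use the parameters
\[
\begin{array}{llll}
L_j=\Lambda^{21^j}, & M=L^{18}, & \kappa=16/\delta & \text{in general},\\[2pt]
L_j=\Lambda^{10j+1}, & M=\Lambda^7L, & \kappa=1 & \text{if arrival stages are known in advance}.
\end{array}
\]
In both cases $\Lambda$ divides $L$, $L$ divides $M$, and
\begin{equation}\label{eq:params}
(\Lambda+1)M\le\eps L_{j+1},\qquad\qquad M\ge64\kappa L\Lambda^5 .
\end{equation}
Next, draw $\gamma$ uniformly from $\{0,\ldots,L-1\}$ and insert $\gamma$ empty stages at the start. Append stages in which $r_\theta=s_\theta=0$ until the horizon, still denoted by $T$, is a multiple of $M$. Partition the stages into \emph{windows} of $M$ consecutive stages, and each window into \emph{blocks} of $L$ consecutive stages. We write $W(t)$ for the window containing stage $t$, and $e_W$ for the last stage of window $W$. Unless stated otherwise, $j$ and $\gamma$ are treated as fixed.

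\paragraph{Two basic facts.} Consider a non-anticipative procedure that selects present customers, each at most once. Let $z_{\theta,t}$ be the probability that it selects a customer with profile $\theta$ at stage $t$. All that it knows about $D_i$ at that stage is $\theta_i$ and $D_i\ge t$. Hence, for $\theta\in\Theta_i$ and $t\le e$,
\begin{equation}\label{eq:survive}
\Pr[\theta_i=\theta,\ i\text{ is selected at }t,\ D_i\ge e]=z_{\theta,t}\,\frac{s_\theta(e)}{s_\theta(t)},
\qquad\text{and so}\qquad
\sum_t\frac{z_{\theta,t}}{s_\theta(t)}\le q_\theta .
\end{equation}
The inequality follows by summing over $t$, with $e$ the last stage at which $s_\theta$ is positive. Throughout, pairs $(\theta,t)$ with $s_\theta(t)=0$ are omitted from sums.

Second, let $R_B$ be the largest value of $r_{\theta_i}(a_{\theta_i})$ among customers who arrive in block $B$, with $R_B=0$ if there are none. Serving the best new arrival at every stage shows that
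\begin{equation}\label{eq:RB}
\sum_B\E[R_B]\le\opt .
\end{equation}

\subsection{Step 1: Pricing the windows}

\paragraph{Appointment values and weights.} Let $\lambda=(\lambda_W)_W$ be a vector of non-negative prices. An appointment in window $W$ is \emph{kept} if the customer is still present at stage $e_W$. A kept appointment earns $r_\theta(e_W)$ and costs $\lambda_W$. The best net value of an appointment for profile $\theta$ is therefore
\[
v_\theta=\max\Big\{0,\ \max_{W\text{ after }W(a_\theta)}s_\theta(e_W)\big(r_\theta(e_W)-\lambda_W\big)\Big\}.
\]
Let $W_\theta(\lambda)$ be the first maximizing window if $v_\theta>0$, and let $W_\theta(\lambda)=\bot$ otherwise. For stages $t\ge a_\theta$ in the block containing $a_\theta$, the net gain from immediate service is the \emph{weight}
\[
w_\theta(t)=\Big(r_\theta(t)-\lambda_{W(t)}-\frac{v_\theta}{s_\theta(t)}\Big)^+ .
\]

\paragraph{The Lagrangian bound.} A \emph{rule} for block $B$ is a non-anticipative, possibly randomized, procedure. At each stage of $B$, it selects at most one present customer who arrived in $B$ and was not selected before. Let $\opt_B(\lambda)$ be the largest expected total weight of a rule that sees the entire history, and put
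\[
\Phi(\lambda)=\sum_\theta q_\theta v_\theta+\sum_B\opt_B(\lambda).
\]
Rules for different blocks can be run one after another, and weights are at most rewards. Hence $\sum_B\opt_B(\lambda)\le\opt$. The next lemma, proved in Appendix~\ref{app:dual}, shows that $\Phi$ accounts for nearly all of the optimal reward, even when the capacities are slightly reduced.

\begin{lemma}\label{lem:dual}
There are numbers $Z=Z(j,\gamma)\ge0$ with $\E_{j,\gamma}[Z]\ge(1-4\eps)\opt$ such that
\[
\Phi(\lambda)+(1-\eps)M\|\lambda\|_1\ge Z\qquad\text{for all }\lambda\ge0 .
\]
\end{lemma}

\subsection{Step 2: Restricting what a block can see}

\paragraph{Views.} Order the blocks by time, and let $\beta_i$ be the block in which customer $i$ arrives. We say that $B$ \emph{watches} $i$ if $\Pr[\beta_i=B]>\delta\cdot\Pr[\beta_i\ge B]$. The \emph{view} that $B$ has of $i$ is
\begin{itemize}
\item the pair $(\theta_i,D_i)$, if $\beta_i=B$;
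\item the bit $\ind[\beta_i>B]$, if $\beta_i\ne B$ and $B$ watches $i$;
\item a blank symbol, otherwise.
\end{itemize}
Thus, for an unwatched customer who does not arrive in $B$, the view does not reveal whether the customer came earlier or is yet to come.

\begin{theorem}\label{thm:block}
For every block $B$ and every $\lambda\ge0$, there is a rule for $B$ with expected weight at least $(1-\eps)\opt_B(\lambda)-3\eps\,\E[R_B]$ and running time $L^{O(L)}|\inst|^{O(1)}$. It selects only customers of positive weight, and it depends on the customers only through the views of $B$.
\end{theorem}

\paragraph{The nominal process.} Given $\lambda$, run this rule in every block. A customer with profile $\theta$ who is selected at stage $t$ contributes reward $r_\theta(t)$, and one unit of load to $W(t)$. An unselected customer receives an appointment in $W=W_\theta(\lambda)$, unless $W=\bot$. If it is kept, the customer contributes reward $r_\theta(e_W)$, and one unit of load to $W$. This process ignores capacities. Let $\rev(\lambda)$ be its expected reward, and let $\ell_W(\lambda)$ be the expected load of $W$.

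Let $y_{\theta,t}$ be the probability of selecting profile $\theta$ at stage $t$. By \eqref{eq:survive}, a customer with profile $\theta$ keeps an appointment in $W=W_\theta(\lambda)$ with probability $s_\theta(e_W)\big(q_\theta-\sum_ty_{\theta,t}/s_\theta(t)\big)$. Therefore,
\begin{align}
\rev(\lambda)-\sum_W\lambda_W\ell_W(\lambda)
&=\sum_{\theta,t}y_{\theta,t}\big(r_\theta(t)-\lambda_{W(t)}\big)+\sum_\theta v_\theta\Big(q_\theta-\sum_t\frac{y_{\theta,t}}{s_\theta(t)}\Big)\nonumber\\
&=\sum_\theta q_\theta v_\theta+\sum_{\theta,t}y_{\theta,t}w_\theta(t)\ \ge\ \Phi(\lambda)-4\eps\,\opt .\label{eq:oracle}
\end{align}
The second equality holds because only positive weights are selected. The inequality follows from Theorem~\ref{thm:block}, \eqref{eq:RB}, and $\sum_B\opt_B(\lambda)\le\opt$.

\subsection{Step 3: Balancing the loads}

By repeatedly simulating the nominal process and raising the prices of overloaded windows, we obtain a random price vector under which no window is overloaded on average. The proof is in Appendix~\ref{app:prices}.

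\begin{lemma}\label{lem:prices}
There is a distribution $\dist$ over price vectors, which can be sampled in $L^{O(L)}|\inst|^{O(1)}$ time, such that
\[
\E_{\lambda\sim\dist}[\rev(\lambda)]\ge Z-5\eps\,\opt
\qquad\text{and}\qquad
\E_{\lambda\sim\dist}[\ell_W(\lambda)]\le M\quad\text{for every window }W .
\]
\end{lemma}

\subsection{The policy and its reward}\label{sec:policy}

The policy has three components. All samples drawn below are independent of each other and of the actual customers.

\paragraph{Direct services.} Each block $B$ draws its own price vector $\lambda\sim\dist$. It also draws a uniform residue modulo $\Lambda$, and \emph{reserves} its $\eps L$ stages with that residue. It then runs the rule of Theorem~\ref{thm:block} with prices $\lambda$. A selected customer is served, unless the current stage is reserved. The rule is not told which stages are reserved. We call these services \emph{direct}.

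\paragraph{Appointments.} The nominal appointments all depend on the block's price vector, so they may be strongly correlated. We replace them by independent ones. Consider a profile $\theta\in\Theta_i$ that arrives in block $B$, and let $e$ be the last stage of $B$. If $s_\theta(e)=0$, set $A_\theta=\bot$. Otherwise, perform up to $\Lambda^2$ \emph{trials}. A trial simulates the direct services of $B$, with fresh prices $\lambda\sim\dist$, fresh reserved stages, and fresh customers, conditioned on $\theta_i=\theta$ and $D_i\ge e$. Stop at the first trial in which $i$ is not served. If $i$ was not selected in that trial, set $A_\theta=W_\theta(\lambda)$, using that trial's prices. In all other cases, including when $i$ is served in every trial, set $A_\theta=\bot$. An actual customer $i$ who is not served directly holds an appointment in window $A_{\theta_i}$, unless $A_{\theta_i}=\bot$.

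\paragraph{Filling the remaining stages.} At a stage of window $W$ with no direct service, consider the present, unserved customers who hold an appointment in $W$. If there are any, serve one that maximizes $r_{\theta_i}(e_W)$.

\begin{theorem}\label{thm:round}
The expected reward of this policy is at least $(1-2\eps)\cdot\E_{\lambda\sim\dist}[\rev(\lambda)]$.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

Combine Theorem~\ref{thm:round} with Lemma~\ref{lem:prices}, and average over $j$ and $\gamma$ using Lemma~\ref{lem:dual}. The expected reward is at least
\[
(1-2\eps)(1-9\eps)\,\opt\ \ge\ (1-11\eps)\,\opt .
\]
The policy draws one sample from $\dist$ and runs one rule for each block and for each trial. Its running time is thus $L^{O(L)}|\inst|^{O(1)}$. We have $L\le\Lambda^{21^\Lambda}$ in general, and $L\le\Lambda^{10\Lambda}$ when arrival stages are known. Rescaling $\eps$ gives the stated bounds. \qed

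\section{Serving a Block with Restricted Information}\label{sec:block}

\subsection{Proof outline}

This section proves Theorem~\ref{thm:block}. Fix $B$ and $\lambda$, number the stages of $B$ as $1,\ldots,L$, and write $w_i(t)=w_{\theta_i}(t)$. We first limit each decision to a short list of customers. We then define a dynamic program that uses only the views, and show that a fully informed rule gains little over it. Finally, we approximate the dynamic program by sampling.

\subsection{Shortlists and restricted histories}

Consider the customers who arrived in $B$, are present at stage $t$, and have $w_i(t)>0$, whether or not they were selected earlier. The \emph{shortlist} of stage $t$ consists of the $L^2$ heaviest among them, with ties broken by index, or of all of them if there are fewer. Shortlists do not depend on the actions taken. A rule is \emph{shortlisted} if it always selects from the current shortlist.

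\begin{lemma}\label{lem:short}
Some shortlisted rule that sees the entire history has expected weight at least $(1-\eps)\opt_B(\lambda)$.
\end{lemma}
\begin{proof}
Simulate an optimal rule, which we may assume selects only positive weights. If it selects a customer on the shortlist, pick that customer. If it selects a customer outside the shortlist, then the shortlist has $L^2$ members, each at least as heavy, and we pick one of them uniformly at random. In either case, select the picked customer unless that customer was picked before.

Condition on the customers and on the simulated run. Two non-random picks never coincide, and any other two picks coincide with probability at most $1/L^2$. So each stage collects at least the simulated weight with probability at least $1-1/L\ge1-\eps$.
\end{proof}

\paragraph{Restricted histories.} For $0\le t\le L$, let $H_t$ record the following:
\begin{itemize}
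\item which watched customers had not arrived before $B$;
\item the identity, the profile, and $\min\{D_i,t\}$ of each customer $i$ who arrived in stages $1,\ldots,t$ of $B$.
\end{itemize}
Then $H_t$ is known at stage $t$, and it is a function of the views of $B$. It consists of separate observations of independent customers. Hence the customers remain independent given $H_t$, and $H_{t+1}$ can be sampled given $H_t$ in polynomial time.

Let $\sets(H_t)$ be the family of sets obtained by picking at most one customer from each of the first $t$ shortlists. We have $\ln|\sets(H_t)|\le L\ln(L^2+1)\le L^2$.

\paragraph{The dynamic program.} Put $Q_L=0$. For $1\le t\le L$ and $S\in\sets(H_{t-1})$, define
\begin{equation}\label{eq:dp}
V_t(H_t,S)=\max_i\big\{w_i(t)+Q_t(H_t,S\cup\{i\})\big\},\qquad
Q_{t-1}(H_{t-1},S)=\E\big[V_t(H_t,S)\mid H_{t-1}\big].
\end{equation}
Here $i$ ranges over the shortlisted customers outside $S$, together with an idle action that has weight $0$ and leaves $S$ unchanged. Thus $V_t(H_t,S)$ is the best expected weight from stage $t$ onward for a shortlisted rule that sees only restricted histories and has already selected $S$.

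Consider any shortlisted rule, with any information. Let $i_t$ be its action at stage $t$, and let $S_t$ be the set selected by the end of that stage. Put
\[
\eta_t=V_t(H_t,S_{t-1})-w_{i_t}(t)-Q_t(H_t,S_t)\ \ge\ 0 .
\]
Telescoping gives
\begin{equation}\label{eq:tele}
\sum_{t=1}^Lw_{i_t}(t)=Q_0(H_0,\emptyset)-\sum_{t=1}^L\eta_t+\sum_{t=0}^{L-1}\big(V_{t+1}(H_{t+1},S_t)-Q_t(H_t,S_t)\big).
\end{equation}

\paragraph{Bounded differences.} Fix $t<L$. For $S\in\sets(H_t)$, let
\[
\Delta_S(H_{t+1})=V_{t+1}(H_{t+1},S)-V_{t+1}(H_{t+1},\emptyset).
\]
Let $R_{B,t}\le R_B$ be the largest reward upon arrival in stages $1,\ldots,t$ of $B$, or $0$ if there is none. It is determined by $H_t$. We claim that
\begin{equation}\label{eq:range}
-c\le\Delta_S(H_{t+1})\le0,\qquad\text{where }c=L\cdot R_{B,t}.
\end{equation}
Indeed, a continuation that is feasible from $S$ is feasible from $\emptyset$. Conversely, a continuation from $\emptyset$ can be followed from $S$ by idling whenever it selects a member of $S$. This loses at most $|S|R_{B,t}\le c$. The bound does not involve later arrivals, whose weights could be far larger.

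We will twice use the standard bound on the expected maximum of sub-Gaussian variables. Conditionally on $H_t$, suppose that $\ln\E[e^{xX_S}]\le\delta x^2c^2/8$ for all real $x$ and all $S\in\sets(H_t)$. Then, as $\delta=L^{-10}$,
\begin{equation}\label{eq:max}
\E\Big[\max_{S\in\sets(H_t)}X_S\Big]\le c\sqrt{\tfrac12\,\delta\ln|\sets(H_t)|}\le L^{-3}R_{B,t}.
\end{equation}

\subsection{The value of the hidden information}

We use the following generalization of H\"older's inequality \citep{Finner92}. Let $\xi_1,\ldots,\xi_n$ be independent. Let $g_1,g_2,\ldots$ be finitely many non-negative functions, where $g_k$ depends only on $(\xi_i)_{i\in I_k}$. If the exponents $\alpha_k\ge0$ satisfy $\sum_{k:\,i\in I_k}\alpha_k\le1$ for every $i$, then
\[
\E\Big[\prod_kg_k^{\alpha_k}\Big]\le\prod_k\E[g_k]^{\alpha_k}.
\]

\begin{lemma}\label{lem:info}
A shortlisted rule that sees the entire history has expected weight at most $\E[Q_0(H_0,\emptyset)]+L^{-2}\,\E[R_B]$.
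\end{lemma}
\begin{proof}
Let $\mathcal F_t$ consist of the entire history through stage $t$ of $B$, together with the rule's random choices. For $t=0$, this is the history before $B$. The set $S_t$ is determined by $\mathcal F_t$. Since $V_{t+1}(H_{t+1},\emptyset)-Q_t(H_t,\emptyset)$ has mean zero, the $t$-th term in the last sum of \eqref{eq:tele} has expectation at most
\[
\E\Big[\max_{S\in\sets(H_t)}X_S\Big],\qquad\text{where }X_S=\E[\Delta_S\mid\mathcal F_t]-\E[\Delta_S\mid H_t].
\]
It suffices to verify the hypothesis of \eqref{eq:max} for these variables. The lemma then follows from \eqref{eq:tele} by summing over the $L$ values of $t$.

Condition on $H_t$. Let $I$ be the set of unwatched customers who did not arrive in stages $1,\ldots,t$ of $B$. For $i\in I$, let $\xi_i=1$ if $i$ is yet to arrive, and $\xi_i=0$ if $i$ arrived before $B$. These bits are independent. They are the only part of $\mathcal F_t$ beyond $H_t$ that affects the distribution of $H_{t+1}$.

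Let $p_i$ be the probability that $i$ arrives at stage $t+1$ given that $\xi_i=1$, with $p_i=0$ if $\xi_i=1$ is impossible. Write $b_1$ and $b_2$ for the prior probabilities that $i$ arrives in stages $1,\ldots,t$ and at stage $t+1$, respectively. When $\xi_i=1$ is possible,
\[
p_i=\frac{b_2}{\Pr[\beta_i\ge B]-b_1}\le\frac{b_1+b_2}{\Pr[\beta_i\ge B]}\le\delta,
\]
because $i$ is unwatched.

We can generate $H_{t+1}$ from $\xi$ and an independent random object $\zeta$, which has three parts:
\begin{itemize}
\item the next observations of all customers outside $I$;
\item a set $I_\zeta\subseteq I$ that contains each $i\in I$ independently with probability $p_i$;
\item a profile for each $i\in I_\zeta$, drawn conditionally on arrival at stage $t+1$.
\end{itemize}
A customer $i\in I$ then arrives at stage $t+1$ exactly when $i\in I_\zeta$ and $\xi_i=1$. Fix $S$, and write $\Delta_S=F_\zeta(\xi)$. For each value of $\zeta$, the function $F_\zeta$ depends only on $(\xi_i)_{i\in I_\zeta}$, and by \eqref{eq:range} it takes values in $[-c,0]$. Moreover,
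\[
X_S=\sum_\zeta\Pr[\zeta]\,\big(F_\zeta(\xi)-\E_\xi[F_\zeta]\big).
\]
Apply Finner's inequality with $\alpha_\zeta=\Pr[\zeta]/\delta$ and $g_\zeta=\exp\big(x\delta(F_\zeta-\E_\xi[F_\zeta])\big)$. Its hypothesis holds since $\Pr[i\in I_\zeta]=p_i\le\delta$. Hoeffding's lemma gives $\ln\E_\xi[g_\zeta]\le x^2\delta^2c^2/8$, and therefore
\[
\ln\E_\xi\big[e^{xX_S}\big]\le\sum_\zeta\frac{\Pr[\zeta]}{\delta}\cdot\frac{x^2\delta^2c^2}{8}=\frac{\delta x^2c^2}{8}. \qedhere
\]
\end{proof}

\subsection{Concluding Theorem~\ref{thm:block}}

\paragraph{The rule.} Given $H_t$, we compute estimates $\hat Q_t(H_t,S)$ for all $S\in\sets(H_t)$ recursively, starting from $\hat Q_L=0$. For $t<L$, draw $1/\delta$ independent samples $H^{(k)}$ of $H_{t+1}$ given $H_t$. For each sample, recursively compute $\hat Q_{t+1}(H^{(k)},\cdot)$, and obtain $\hat V_{t+1}(H^{(k)},\cdot)$ by the maximization in \eqref{eq:dp}. Let $\hat Q_t(H_t,S)$ be the average of the values $\hat V_{t+1}(H^{(k)},S)$.

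At stage $t$, our rule computes $\hat Q_t(H_t,\cdot)$ with fresh samples. It takes an action that attains the maximum in \eqref{eq:dp}, with $\hat Q_t$ in place of $Q_t$. The rule is shortlisted and sees only restricted histories. The recursion tree has $L^{O(L)}$ nodes, each involving $L^{O(L)}$ sets, which gives the claimed running time.

\paragraph{Analysis.} For a function on $\sets(H_t)$, let $\osc$ denote its maximum minus its minimum. Put $\rho_t=\E[\osc(\hat Q_t(H_t,\cdot)-Q_t(H_t,\cdot))]$. If $\hat Q_{t+1}-Q_{t+1}$ takes values in some interval, then $\hat V_{t+1}-V_{t+1}$ takes values in the same interval. Also, $\osc$ is subadditive and is unchanged by adding a term that does not depend on $S$. Hence,
\[
\rho_t\le\rho_{t+1}+\E\Big[\osc_S\Big(\delta\sum_{k=1}^{1/\delta}\Delta_S(H^{(k)})-\E[\Delta_S\mid H_t]\Big)\Big]\le\rho_{t+1}+2L^{-3}\,\E[R_B].
\]
For the last step, \eqref{eq:range} and Hoeffding's lemma show that the centered averages and their negatives satisfy the hypothesis of \eqref{eq:max}. Since $\rho_L=0$, we get $\rho_t\le2L^{-2}\,\E[R_B]$ for all $t$.

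Now apply \eqref{eq:tele} to our rule. The last sum has mean zero, because $S_t$ depends only on $H_t$ and on the rule's own samples. The action at stage $t$ is optimal for $\hat Q_t$, so $\E[\eta_t]\le\rho_t$. By Lemmas~\ref{lem:short} and~\ref{lem:info}, the expected weight is at least
\[
\E[Q_0(H_0,\emptyset)]-\frac2L\,\E[R_B]\ \ge\ (1-\eps)\opt_B(\lambda)-\Big(\frac2L+\frac1{L^2}\Big)\E[R_B].
\]
As $L\ge1/\eps$, this proves Theorem~\ref{thm:block}. \qed

\section{Reward Preservation under Capacity Constraints}\label{sec:round}

This section proves Theorem~\ref{thm:round}. We first show that the blocks are nearly independent. We then bound the mean and the variance of the number of kept appointments, and deduce that almost all of their reward is collected.

\subsection{Variances across blocks}

The \emph{seed} of block $B$ consists of its price vector, its reserved stages, the samples of its rule, and the values $A_\theta$ for profiles that arrive in $B$. The seeds and the actual customers are mutually independent.

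\begin{lemma}\label{lem:var}
For each block $B$, let $X_B$ be a function of the seed and the views of $B$. Then $\var\big(\sum_BX_B\big)\le\kappa\sum_B\var(X_B)$.
\end{lemma}
\begin{proof}
If arrival stages are known, then each customer has a non-constant view in at most one block. The variables $X_B$ are then independent, and the claim holds with $\kappa=1$. We turn to the general case, where $\kappa=16/\delta$.

\paragraph{Reduction to one customer.} Expose the seeds and the customers one at a time, and let $d_{k,B}$ be the $k$-th martingale difference of $X_B$. By orthogonality, it suffices to show that $\E[(\sum_Bd_{k,B})^2]\le\kappa\sum_B\E[d_{k,B}^2]$ for each $k$. When a seed is exposed, at most one of these differences is non-zero. When customer $i$ is exposed, each $d_{k,B}$ is, given the earlier exposures, a mean-zero function of the view that $B$ has of $i$. So it suffices to prove that
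\begin{equation}\label{eq:single}
\var\Big(\sum_Bf_B\Big)\le\frac{16}{\delta}\sum_B\var(f_B)
\end{equation}
whenever each $f_B$ is a function of the view that $B$ has of one fixed customer.

\paragraph{Centering.} Let $\beta$ be this customer's arrival block. Each $f_B$ is constant on $\{\beta<B\}$ and on $\{\beta>B\}$, and the two constants agree if $B$ does not watch the customer. Let $B^*$ be a median of $\beta$. By subtracting constants, we may assume that:
\begin{itemize}
\item $f_B=0$ on $\{\beta>B\}$ when $B<B^*$;
\item $f_B=0$ on $\{\beta<B\}$ when $B>B^*$;
\item $\E[f_{B^*}]=0$.
\end{itemize}
A function $f$ that vanishes with probability at least $1/2$ satisfies $\E[f]^2\le\E[f^2]/2$. Thus $\E[f_B^2]\le2\var(f_B)$ for every $B$.

Let $B_1<B_2<\cdots$ be the blocks after $B^*$ that watch the customer. Let $c_k$ be the value of $f_{B_k}$ on $\{\beta>B_k\}$, and put $p_k=\Pr[\beta>B_k]$. Define $g_B=f_B$ for $B\le B^*$, and $g_B=f_B\ind[\beta=B]$ for $B>B^*$. Then
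\[
\sum_Bf_B=\sum_Bg_B+\sum_kc_k\ind[\beta>B_k],
\qquad
\sum_B\E[f_B^2]=\sum_B\E[g_B^2]+\sum_kc_k^2p_k .
\]

\paragraph{Bounding the two parts.} If $u$ blocks before $B^*$ watch the customer, then $1/2\le\Pr[\beta\ge B^*]\le(1-\delta)^u$, so $u\le1/\delta$. The term $g_B$ can be non-zero only if $B$ is one of these blocks, or $B=B^*$, or $B=\beta$. By the Cauchy--Schwarz inequality,
\[
\E\Big[\Big(\sum_Bg_B\Big)^2\Big]\le\Big(2+\frac1\delta\Big)\sum_B\E[g_B^2]\le\frac4\delta\sum_B\E[g_B^2].
\]
For the second part, the definition of watching gives $p_{k+1}\le(1-\delta)p_k$. Hence,
\begin{align*}
\E\Big[\Big(\sum_kc_k\ind[\beta>B_k]\Big)^2\Big]
&\le\sum_{k,k'}|c_k|\sqrt{p_k}\cdot|c_{k'}|\sqrt{p_{k'}}\cdot(1-\delta)^{|k-k'|/2}\\
&\le\frac{1+\sqrt{1-\delta}}{1-\sqrt{1-\delta}}\sum_kc_k^2p_k\ \le\ \frac4\delta\sum_kc_k^2p_k .
\end{align*}
Together, these give $\E[(\sum_Bf_B)^2]\le\frac8\delta\sum_B\E[f_B^2]$, and \eqref{eq:single} follows.
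\end{proof}

\subsection{Kept appointments}

Throughout the rest of this section, nominal quantities are averaged over $\lambda\sim\dist$.

\paragraph{Matching the nominal probabilities.} Consider a profile $\theta\in\Theta_i$ for which trials are performed. In a single trial, let $u_\theta$ be the probability that $i$ is not served. Let $x_{\theta,W}$ be the probability that $i$ is not selected and $W_\theta(\lambda)=W$. A selection falls on a reserved stage with probability $\eps$, independently of the rule and the customers, so $u_\theta\ge\eps$. Summing over the index of the stopping trial,
\[
\Pr[A_\theta=W]=\chi_\theta\cdot\frac{x_{\theta,W}}{u_\theta},
\qquad\text{where }\chi_\theta=1-(1-u_\theta)^{\Lambda^2}\in[1-\eps,1].
\]
The direct services of a block depend on $D_i$ only through its minimum with the last stage of the block, and they are independent of $A_\theta$. So, for every window $W$ after $W(a_\theta)$,
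\begin{equation}\label{eq:kept}
\Pr[\theta_i=\theta,\ i\text{ keeps an appointment in }W]
=q_\theta s_\theta(e_W)\,u_\theta\Pr[A_\theta=W]
=\chi_\theta\,q_\theta s_\theta(e_W)\,x_{\theta,W}.
\end{equation}
The probability of the same event in the nominal process is $q_\theta s_\theta(e_W)x_{\theta,W}$. Our policy therefore reproduces each nominal appointment probability up to a factor in $[1-\eps,1]$. Likewise, each direct service occurs with exactly $1-\eps$ times its nominal probability.

\paragraph{Loads.} Fix a window $W$ and a threshold $\rho\ge0$. Let $Y$ be the number of direct services in $W$. Let $K=K_W(\rho)$ be the number of customers who keep an appointment in $W$ and have $r_{\theta_i}(e_W)>\rho$. The reserved stages, the preceding paragraph, and Lemma~\ref{lem:prices} give
\begin{equation}\label{eq:loads}
Y\le(1-\eps)M\qquad\text{and}\qquad\E[Y]+\E[K]\le M .
\end{equation}

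\begin{lemma}\label{lem:moments}
With $\sigma=4\kappa L\Lambda$, we have $\var(Y)\le\sigma M$ and $\var(K)\le\sigma\,\E[K]$.
\end{lemma}
\begin{proof}
Each of the $M/L$ blocks of $W$ contributes at most $L$ to $Y$. Lemma~\ref{lem:var} thus gives $\var(Y)\le\kappa LM$.

Write $K=\sum_BK_B$ according to the block of arrival. Each $K_B$ is a function of the seed and the views of $B$. Let $P_B$ count the customers $i$ who arrive in $B$ and satisfy $A_{\theta_i}=W$, $D_i\ge e_W$ and $r_{\theta_i}(e_W)>\rho$, whether or not they are served directly. The values $A_\theta$ are independent and the sets $\Theta_i$ are disjoint. Hence $P_B$ is a sum of independent indicators, and $\var(P_B)\le\E[P_B]$.

At most $L$ customers are served directly in $B$, so $0\le P_B-K_B\le\min\{L,P_B\}$. In addition, the first equality in \eqref{eq:kept} and $u_\theta\ge\eps$ give $\E[P_B]\le\Lambda\,\E[K_B]$. Therefore,
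\[
\var(K_B)\le2\var(P_B)+2\E\big[(P_B-K_B)^2\big]\le(2+2L)\,\E[P_B]\le4L\Lambda\,\E[K_B].
\]
Lemma~\ref{lem:var} completes the proof.
\end{proof}

\begin{lemma}\label{lem:fit}
$\E[\min\{K,M-Y\}]\ge(1-\eps)\,\E[K]$.
\end{lemma}
\begin{proof}
Put $\mu=\E[K]$. We must show that $\E[(K+Y-M)^+]\le\eps\mu$. By \eqref{eq:params}, we have $\sigma\le\eps^4M/16$.

\paragraph{Case 1: $\mu\le\eps M/2$.} By \eqref{eq:loads}, $K+Y-M\le K-\mu-\eps M/2$. Since $(x-a)^+\le x^2/(4a)$ for $a>0$,
\[
\E[(K+Y-M)^+]\le\frac{\var(K)}{2\eps M}\le\frac{\sigma\mu}{2\eps M}\le\eps\mu .
\]

\paragraph{Case 2: $\mu>\eps M/2$.} By \eqref{eq:loads}, $K+Y-M\le(K-\mu)+(Y-\E[Y])$ and $\mu\le M$. Hence,
\[
\E[(K+Y-M)^+]\le\sqrt{\var(K)}+\sqrt{\var(Y)}\le2\sqrt{\sigma M}\le\frac{\eps^2M}{2}\le\eps\mu. \qedhere
\]
\end{proof}

\subsection{Concluding Theorem~\ref{thm:round}}

Fix $W$ and $\rho$, and call a customer \emph{high} if he or she holds an appointment in $W$ and has $r_{\theta_i}(e_W)>\rho$. The $K_W(\rho)$ high customers who keep their appointments are present throughout $W$. Thus, if one of the $M-Y$ stages without a direct service does not serve a high customer, then all of these $K_W(\rho)$ customers have already been served. It follows that at least $\min\{K_W(\rho),M-Y\}$ high customers are served.

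Rewards do not increase, so a customer served in $W$ yields at least $r_{\theta_i}(e_W)$. Integrating over $\rho$ and applying Lemma~\ref{lem:fit}, the expected reward from appointments in $W$ is at least
\[
\int_0^\infty\E\big[\min\{K_W(\rho),M-Y\}\big]\,d\rho\ \ge\ (1-\eps)\int_0^\infty\E[K_W(\rho)]\,d\rho .
\]
By \eqref{eq:kept}, the last integral is at least $1-\eps$ times the nominal reward from appointments in $W$. Direct services yield $1-\eps$ times their nominal reward. Summing over all windows, the policy earns at least $(1-\eps)^2\,\E_{\lambda\sim\dist}[\rev(\lambda)]$. \qed

\section{Hardness without Independence or Monotonicity}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}. Let $G$ be a graph of maximum degree $3$, with $\nu$ vertices, $m\le3\nu/2$ edges, and vertex cover number $\tau$. There is a constant $\alpha\in(0,1)$ for which estimating $\tau$ to within an additive $\alpha\nu$ is NP-hard \citep{Berman99}. Fix a positive rational $q\le\alpha/9$. For each variant, we construct an instance whose total reward never exceeds $2\nu$, and for which
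\begin{equation}\label{eq:gap}
\Gamma-c\,(\tau+3q\nu)\le\opt\le\Gamma-c\,\tau .
\end{equation}
Here $\Gamma$ is explicit, and $c>0$ depends only on $q$.

This suffices. With $\eps_0\le c\alpha/9$, an estimate of $\opt$ within factor $1-\eps_0$ determines $\tau$ to within $5\alpha\nu/9$. Given a polynomial-time $(1-\eps_0)$-approximate policy, a constant number of simulations estimates its expected reward to within $c\alpha\nu/9$, with probability at least $2/3$. This determines $\tau$ to within $\alpha\nu$.

In both constructions, all customers arrive at stage $1$, and each edge $e$ is assigned its own stage $t_e\in\{\nu+1,\ldots,\nu+m\}$.

\subsection{Correlated pairs}

\paragraph{Construction.} Let $T=2\nu+m$, $c=q^2/2$, and $\Gamma=\nu+c(\nu+m)$. Each vertex $v$ is a customer with reward $1$. For each edge $e$ at $v$, we have $D_v=t_e$ with probability $q$, and otherwise $D_v=T$. Customer $v$ has a partner with reward $0$ and departure time $D_v-1$. The partner's absence thus warns that $v$ is about to leave. There are also $\nu+m$ fillers, with reward $c$ and departure time $\nu+m$.

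\paragraph{Lower bound.} Serve a minimum vertex cover within the first $\nu$ stages. At stage $t_e$, serve the endpoint of $e$ outside the cover, if there is one and its partner has just left. Serve fillers in all other stages up to $\nu+m$, and serve the remaining vertices afterwards. Every vertex is served. In expectation, at most $\tau+3q\nu$ of them displace a filler, which gives the left side of \eqref{eq:gap}.

\paragraph{Upper bound.} Fix a policy. Let $X$ be the set of vertices that are not served after stage $\nu+m$, and let $N$ be the number of vertices that are never served. The other $|X|-N$ members of $X$ each occupy one of the first $\nu+m$ stages. So the reward is at most $\Gamma-c|X|-(1-c)N$.

Call an edge $e$ \emph{exposed} if, at the end of stage $t_e-1$, both of its endpoints are unserved and have departure time at least $t_e$. This event is determined by the history through stage $t_e-1$, which reveals nothing more about these two departure times. Given such a history, both are equal to $t_e$ with probability at least $q^2$. In that case one endpoint is never served, and distinct edges account for distinct such vertices. Writing $F$ for the number of exposed edges, we obtain $(1-c)\E[N]\ge(1-c)q^2\,\E[F]\ge c\,\E[F]$.

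Every edge with no endpoint in $X$ is exposed, so $|X|+F\ge\tau$. The expected reward is therefore at most $\Gamma-c\tau$.

\subsection{Non-monotone rewards}

\paragraph{Construction.} Let $T=\nu+m$, $c=q$, and $\Gamma=q\nu+m$. Give each vertex $v$ its own stage $t_v\in[\nu]$. Vertex $v$ is a customer who stays until stage $T$. Its reward is $q$ at stage $t_v$, and $1$ at the stages $t_e$ of its edges. Each edge $e$ is a customer with reward $1$ at stage $t_e$. Its departure time is $t_e-1$ with probability $q$, and $t_e$ otherwise. All other rewards are $0$.

\paragraph{Lower bound.} Take a minimum vertex cover, and assign each edge to one of its endpoints in the cover. Serve each vertex $v$ outside the cover at stage $t_v$. At stage $t_e$, serve $e$ if present, and otherwise serve its assigned endpoint if it is still unserved. Stage $t_e$ yields nothing only if $e$ and another edge at that endpoint both left early. This has probability at most $2q^2$. The expected reward is thus at least $q(\nu-\tau)+m-2q^2m\ge\Gamma-q(\tau+3q\nu)$.

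\paragraph{Upper bound.} Fix a policy, and let $X$ be the set of vertices $v$ that are not served at stage $t_v$. The first $\nu$ stages yield $q(\nu-|X|)$. The set $X$ is determined before any departure is observed. Hence, if an edge $e$ has no endpoint in $X$, then stage $t_e$ yields nothing with probability at least $q$. There are at least $\tau-|X|$ such edges, so the expected reward is at most $\Gamma-q\tau$. This completes the proof of Theorem~\ref{thm:hard}. \qed

\section{Concluding Remarks}

\paragraph{Dependence on the accuracy.} Theorem~\ref{thm:main} holds for all independent customers with non-increasing rewards, but we do not claim that its dependence on $\eps$ is optimal. In particular, we have not obtained a running time of $2^{\mathrm{poly}(1/\eps)}|\inst|^{O(1)}$ in the presence of arrivals. Our analysis discards services whose waiting time falls between the block scale and the window scale. It needs $1/\eps$ disjoint ranges of this kind, which forces $L$ to be at least exponential in $1/\eps$. It would also be interesting to remove the sampling from the algorithm.

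\paragraph{Model extensions.} Our capacities are known in advance. If they are random and occasionally very large, then the free capacity of a window need not be concentrated, and prices would presumably have to adapt to the history. Whether an approximation scheme exists in that setting is left open.

\appendix
\section{Additional Proofs}

\subsection{Proof of Lemma~\ref{lem:dual}}\label{app:dual}

\paragraph{Discarding intermediate waiting times.} Fix an optimal policy, independently of $j$ and $\gamma$. Let $z_{\theta,t}$ be the probability that it serves a customer with profile $\theta$ at stage $t$. Call the pair $(\theta,t)$ \emph{local} if $a_\theta$ and $t$ lie in the same block, and \emph{late} if $t-a_\theta\ge(\Lambda+1)M$. No pair is both. Let $Z'$ be the sum of $z_{\theta,t}r_\theta(t)$ over all local and late pairs, and put $Z=(1-2\eps)Z'$.

By \eqref{eq:params}, a pair that is not late has $t-a_\theta<\eps L_{j+1}$. Its waiting time lies in $[\eps L_j,\eps L_{j+1})$ for at most one of the $\Lambda$ values of $j$. If instead $t-a_\theta<\eps L_j$, then the pair fails to be local for at most an $\eps$-fraction of the shifts $\gamma$. So each pair is local or late with probability at least $1-2\eps$, and $\E_{j,\gamma}[Z]\ge(1-2\eps)^2\opt\ge(1-4\eps)\opt$.

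\paragraph{Moving late services earlier.} Fix $j$, $\gamma$ and $\lambda$, and number the windows $1,2,\ldots$ by time. Let $\mu_W=\min\{\lambda_{W-\Lambda},\ldots,\lambda_{W-1}\}$ for $W>\Lambda$, and let $\mu_W=0$ otherwise. If $(\theta,t)$ is late, then the $\Lambda$ windows preceding $W(t)$ all come after $W(a_\theta)$ and end before $t$. Both $r_\theta$ and $s_\theta$ are non-increasing, so an appointment in the cheapest of these windows shows that
\[
v_\theta\ge s_\theta(t)\big(r_\theta(t)-\mu_{W(t)}\big).
\]
This bound is trivial when its right side is negative.

The local services of the optimal policy in block $B$ form a rule for $B$. Using this to bound $\opt_B(\lambda)$, and using \eqref{eq:survive} to bound $q_\theta$, we get
\begin{align*}
\Phi(\lambda)
&\ge\sum_{\theta,t}z_{\theta,t}\frac{v_\theta}{s_\theta(t)}+\sum_{\text{local}}z_{\theta,t}\Big(r_\theta(t)-\lambda_{W(t)}-\frac{v_\theta}{s_\theta(t)}\Big)\\
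&\ge\sum_{\text{local}}z_{\theta,t}\big(r_\theta(t)-\lambda_{W(t)}\big)+\sum_{\text{late}}z_{\theta,t}\big(r_\theta(t)-\mu_{W(t)}\big)\\
&\ge Z'-M\sum_W\max\{\lambda_W,\mu_W\}.
\end{align*}
The last step holds because at most $M$ customers are served in each window.

\paragraph{The cost of moving.} Fix $\rho\ge0$. Every window $W$ with $\lambda_W\le\rho<\mu_W$ is immediately preceded by $\Lambda$ windows with price above $\rho$. These runs are disjoint for different such $W$, because the price of $W$ itself is at most $\rho$. Hence,
\[
|\{W:\lambda_W\le\rho<\mu_W\}|\le\eps\,|\{W:\lambda_W>\rho\}|.
\]
Integrating over $\rho$ gives $\sum_W(\mu_W-\lambda_W)^+\le\eps\|\lambda\|_1$, and so $\Phi(\lambda)\ge Z'-(1+\eps)M\|\lambda\|_1$. Finally, since $\Phi(\lambda)\ge0$,
\[
\Phi(\lambda)\ge(1-2\eps)\Phi(\lambda)\ge Z-(1-\eps)M\|\lambda\|_1 .
\]
This proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:prices}}\label{app:prices}

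\paragraph{Constructing $\dist$.} Let $U=\sum_\theta q_\theta r_\theta(a_\theta)$, which we may assume is positive. Then $\rev(\lambda)\le U$ for every $\lambda$. Also, $U/n\le\opt\le U$, where the lower bound comes from serving one fixed customer upon arrival. Put
\[
C=(1-\eps)M,\qquad h=\frac{\eps U}{n(n+T)^2},\qquad J=4\Lambda n(n+T)^2,
\]
so that $hJ=4U$. Start with $\lambda^1=0$. For $k=1,\ldots,J$, simulate the nominal process once with prices $\lambda^k$, on fresh customers. Let $\hat\ell^k$ be the resulting vector of loads, and set
\[
\lambda^{k+1}_W=\big(\lambda^k_W+h(\hat\ell^k_W-C)\big)^+ .
\]
A sample from $\dist$ is obtained by running this entire procedure and returning $\lambda^k$ for a uniformly random $k\in[J]$. By Theorem~\ref{thm:block}, this takes $L^{O(L)}|\inst|^{O(1)}$ time.

\paragraph{Reward.} Each customer contributes at most one unit of load, so $\|\hat\ell^k-C\ind\|_2\le n+T$. Hence,
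\[
\|\lambda^{k+1}\|_2^2\le\|\lambda^k\|_2^2+2h\,\langle\lambda^k,\hat\ell^k-C\ind\rangle+h^2(n+T)^2 .
\]
By \eqref{eq:oracle} and Lemma~\ref{lem:dual},
\[
\E\big[\langle\lambda^k,\hat\ell^k-C\ind\rangle\mid\lambda^k\big]
\le\rev(\lambda^k)-\Phi(\lambda^k)+4\eps\,\opt-C\|\lambda^k\|_1
\le\rev(\lambda^k)-Z+4\eps\,\opt .
\]
Sum over $k$, and use $h(n+T)^2\le\eps\,\opt$. This gives
\begin{equation}\label{eq:drift}
0\le\E\big[\|\lambda^{J+1}\|_2^2\big]\le2hJ\Big(\E_{\lambda\sim\dist}[\rev(\lambda)]-Z+5\eps\,\opt\Big),
\end{equation}
which proves the reward bound.

\paragraph{Loads.} The right side of \eqref{eq:drift} is at most $4hJU=(hJ)^2$, so $\E[\lambda_W^{J+1}]\le hJ$ for every $W$. On the other hand, the update rule gives $\lambda_W^{J+1}\ge h\sum_{k=1}^J(\hat\ell^k_W-C)$. Taking expectations, we conclude that $\E_{\lambda\sim\dist}[\ell_W(\lambda)]\le C+1\le M$. \qed

\end{document}
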